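\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathrm{HH}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Countable homomorphism-homogeneous graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph is homomorphism-homogeneous ($\HH$) if each homomorphism between finite induced subgraphs is the restriction of an endomorphism. Cameron and Ne\v{s}et\v{r}il determined the finite and the disconnected $\HH$ graphs in 2006. We treat the remaining countable case. The main result is a structure theorem: the countably infinite connected $\HH$ graphs are exactly the unions of certain chains of finite graphs, called templates, and their ages correspond bijectively to the ideals of a decidable quasi-order on the templates. It follows that the $\HH$ graphs are classifiable in Lachlan's sense: one can decide whether some $\HH$ graph embeds a given finite list of finite graphs and omits another. We show that this decision problem is NEXPTIME-hard. We also list the minimal infinite connected $\HH$ graphs not spanned by the Rado graph, and find the sharp bound for the independence number in terms of the star number.
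\end{abstract}

\section{Introduction} \label{secintro}

This paper is about the classification of the countable graphs which are homogeneous with respect to homomorphisms. In the classical setting, a structure is \emph{homogeneous} when each isomorphism between finite substructures is the restriction of an automorphism. The homogeneous graphs were listed by Gardiner \cite{gar} in the finite case, and by Lachlan and Woodrow \cite{lw} in the countable case. There are uncountably many countable homogeneous digraphs, and Cherlin's classification \cite{cherlin} describes most of them by sets of finite tournaments. Lachlan \cite{lachlan} proposed a test of classifiability which makes sense for such large classes. There should be an algorithm which, given finite sets $\cA$ and $\cB$ of finite structures, decides whether some member of the class embeds everything in $\cA$ and nothing in $\cB$. We call this \emph{Lachlan's problem} for the class.

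Cameron and Ne\v{s}et\v{r}il \cite{cn} began the study of the analogous notions for other kinds of map. Let I, M, H stand for isomorphism, monomorphism and homomorphism. A structure is $\mathrm{XY}$ if each map of kind X between finite substructures extends to a self-map of kind Y. This gives nine classes, of which $\HH$ has received most attention. The countable $\HH$ posets were classified by Ma\v{s}ulovi\'c \cite{mas} and by Cameron and Lockett \cite{cl}, and the countable $\HH$ oriented graphs by Pavlica, Pech and Pech \cite{ppp}. Lockett \cite{lockett} classified the finite graphs for which the $\HH$ condition holds for maps with connected domain, and suggested looking at the countable case. That question contains the problem of classifying the countable $\HH$ graphs, which goes back to \cite{cn}; see \cite{aranda,ah} for work towards it. We start from the following result.

\begin{thm}[Cameron and Ne\v{s}et\v{r}il \cite{cn}] \label{thmcn}
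A countable graph which is finite or disconnected is $\HH$ if and only if it is a disjoint union of complete graphs of equal size. A countably infinite graph has the Rado graph $R$ as a spanning subgraph if and only if each finite set of vertices has a common neighbour, and every such graph is $\HH$.
\end{thm}

Rusinov and Schweitzer \cite{rs} found infinite connected $\HH$ graphs which are not spanned by $R$. They also proved that $\mathrm{MH}$, $\mathrm{MM}$ and $\HH$ coincide for countably infinite connected graphs, so our results on such graphs apply to all three classes. Aranda and Hartman \cite{ah} proved that the connected examples not spanned by $R$ have finite independence number. As far as we know, no general structure theorem has been available.

A list up to isomorphism is not to be expected, since any countable graph becomes $\HH$ when it is joined completely to an infinite clique. The natural invariant is the \emph{age}, the class of finite graphs which embed. It determines an $\HH$ graph up to the equivalence used in the Fra\"iss\'e theory of $\HH$ structures \cite{coleman}. In particular, connected $\HH$ graphs with the same age are $\HH$-symmetric in the sense of \cite{lockett}.

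To state our results we need some definitions. Subgraphs are induced unless they are called spanning. A vertex $u$ \emph{misses} $v$ if $u \ne v$ and $u \nsim v$. We write $N[v]$ for the set consisting of $v$ and its neighbours, and say that a finite set is \emph{dominated} if it lies in some $N[v]$. A subgraph $F$ of $G$ is \emph{pure}, written $F \le G$, if every finite subset of $F$ which is dominated in $G$ is dominated in $F$.

A vertex $v$ of a finite graph $F$ is \emph{maximal} if $N[v]$ is not properly contained in any $N[u]$. Let $F^\infty$ be the graph obtained by blowing up each maximal vertex of $F$ to a countably infinite clique. A \emph{template} is a finite connected graph $F$ with the following property.

\begin{itemize}
\item[(T)] Let $D \subseteq F$, and let $g: D \to F$ be a map such that $g(x)$ misses $g(y)$ whenever $x$ misses $y$, and each non-maximal vertex has at most one preimage. If $g(D)$ is dominated, then so is $D$.
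\end{itemize}

Our main theorem describes all countably infinite connected $\HH$ graphs in terms of these finite objects.

\begin{thm} \label{thmchain}
A countably infinite connected graph $G$ is $\HH$ if and only if it is the union of a chain of templates $F_1 \le F_2 \le \cdots$ such that every dominated subset of $F_i$ has a common neighbour in $F_{i+1}$.

In this case, any $n \ge 1$ vertices of $G$ lie in a template $F$ with at most $n + \binom{n}{\lfloor n/2 \rfloor}$ vertices such that $F \le F^\infty \le G$, and $F^\infty$ is itself $\HH$.
\end{thm}

The second statement is the essential one. Adding the common neighbours required by the $\HH$ condition creates new sets which require common neighbours in turn. The theorem says that, with the right choices, this process stops after one round, apart from the addition of twins.

For templates $F, F'$, write $F \preceq F'$ if $F$ is isomorphic to a pure subgraph of $(F')^\infty$. This is a decidable quasi-order. An \emph{ideal} is a non-empty class of templates which is closed downwards and contains an upper bound for any two of its members. Let $I(G)$ be the class of templates isomorphic to pure subgraphs of $G$.

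\begin{thm} \label{thmideal}
The map $G \mapsto I(G)$ induces a bijection from the ages of countably infinite connected $\HH$ graphs to the ideals of templates. The age corresponding to an ideal consists of the subgraphs of its members.
\end{thm}

We do not give a list of all templates, and recognising them is coNP-complete (Remark~\ref{remconp}). Nevertheless the description passes Lachlan's test. The lower bound in the next theorem shows that no other description could make that test efficient.

\begin{thm} \label{thmlachlan}
Lachlan's problem for countable $\HH$ graphs is decidable in exponential space. It is NEXPTIME-hard, and so has no polynomial-time algorithm.
\end{thm}

The minimal examples beyond Theorem~\ref{thmcn} can be listed explicitly. Let $Q$ be a finite graph and let $j \ge 0$. Attach countably infinitely many pendant vertices to each vertex of $Q$, and add $j$ disjoint copies of $K_{\omega,\omega}$. Let $G(Q,j)$ be the \emph{complement} of the result. The examples of Rusinov and Schweitzer are the graphs $G(K_n,0)$ with $n \ge 3$.

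\begin{thm} \label{thmminimal}
A countably infinite connected $\HH$ graph either is spanned by $R$, or has a pure subgraph isomorphic to one of the following:
\begin{enumerate}
\item[(i)] $G(Q,0)$, where $Q$ is non-empty with minimum degree at least $2$;
\item[(ii)] $G(Q,1)$, where $Q$ is non-empty with minimum degree at least $2$ and has no bipartite component.
\end{enumerate}
All these graphs are connected and $\HH$, none is spanned by $R$, and none is isomorphic to a pure subgraph of another.
\end{thm}

Finally, let $\alpha(G)$ be the independence number of $G$. The \emph{star number} $\sigma(G)$ is the supremum of the sizes of independent sets with a common neighbour. The theorem of Aranda and Hartman bounds $\alpha$ by roughly $5\sigma/2$. The structure theorem gives a short proof of the exact bound.

\begin{thm} \label{thmalpha}
If $G$ is a countably infinite connected $\HH$ graph with finite star number $\sigma$, then $\alpha(G) \le 2\sigma - 1$. Equality is attained for every $\sigma \ge 1$.
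\end{thm}

Section~\ref{secprelim} contains preliminary results. In Section~\ref{secpure} we study pure subgraphs and construct the hull of a finite set, which is our main tool. Theorems~\ref{thmchain} and \ref{thmideal} are proved in Section~\ref{secHH}, Theorems~\ref{thmminimal} and \ref{thmalpha} in Section~\ref{secnonrado}, and Theorem~\ref{thmlachlan} in Section~\ref{seclachlan}. Section~\ref{secopen} discusses the remaining classes and some open questions.

\section{Preliminaries} \label{secprelim}

\subsection{Graph theory}

Graphs are simple and countable, and are non-empty unless we say otherwise. We identify a set of vertices with the subgraph it induces. A \emph{cone} over a finite set $A$ is a vertex adjacent to every member of $A$, and $N(A)$ is the set of cones over $A$. A cone never belongs to $A$, whereas a vertex dominating $A$ may do so. Vertices $u,v$ are \emph{twins} if $N[u] = N[v]$. We use a subscript, as in $N_F[v]$, to specify the ambient graph.

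An \emph{antimonomorphism} is an injective map $g$ such that $g(x)$ misses $g(y)$ whenever $x$ misses $y$. Equivalently, $g$ is injective and its inverse is a homomorphism.

Purity is transitive. Also, if $F \le G$ and $F \subseteq F' \subseteq G$, then $F \le F'$.

\subsection{Homomorphism-homogeneity}

The next two lemmas are essentially known, the first from \cite{ah} and the second from \cite{rs}. We prove them in the form in which they are used.

\begin{lem} \label{lemcone}
For a graph $G$ the following are equivalent.
\begin{enumerate}
\item[(a)] $G$ is $\HH$.
\item[(b)] If a finite set $A$ has a cone and $\phi: A \to G$ is a homomorphism, then $\phi(A)$ has a cone.
\item[(c)] If $D$ is finite, $g: D \to G$ is an antimonomorphism and $g(D)$ has a cone, then $D$ has a cone.
\end{enumerate}
\end{lem}

\begin{proof}
An endomorphism extending $\phi$ takes a cone over $A$ to a cone over $\phi(A)$, so (a) implies (b). Assume (b). A homomorphism $\phi$ with finite domain $A$ extends to any further vertex $v$, by sending $v$ to a cone over $\phi(N(v) \cap A)$. As $G$ is countable, this gives (a).

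To get (c) from (b), take $\phi = g^{-1}$. To get (b) from (c), let $g$ choose one preimage for each vertex of $D = \phi(A)$.
\end{proof}

Every finite graph is a homomorphic image of an independent set. So if $G$ is $\HH$ and $\sigma(G)$ is infinite, then every finite subset of $G$ has a cone.

\begin{lem} \label{lemdom}
Let $G$ be an infinite connected $\HH$ graph. Then every pair of vertices is dominated, and every finite dominated set has infinitely many cones.
\end{lem}

\begin{proof}
If $G$ is not complete then some non-edge has a cone, and hence every non-edge has one. So every pair is dominated, and $G$ has diameter at most $2$. It follows that some vertex has infinite degree. By Ramsey's theorem its neighbours include an infinite clique or an infinite independent set. In the second case every finite set has a cone, so in both cases $G$ has an infinite clique.

We prove the following statement by induction on $|A|$:
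\begin{quote}
if a finite set $A$ has a cone and $C \subseteq N(A)$ is a finite clique, then $A \cup C$ has a cone.
\end{quote}
For $A = \emptyset$ this holds because $C$ is isomorphic to a subset of an infinite clique. Otherwise choose $a \in A$ and $v \in N(A)$, and put $A' = A \setminus \{a\}$. By repeated use of the induction hypothesis, $v$ lies in arbitrarily large cliques in $N(A')$. So there is a clique $C' \subseteq N(A' \cup \{v\})$ with $|C'| = |C|$ and $a \notin C'$. Now $v$ is a cone over $A \cup C'$. The identity on $A$, together with any bijection $C' \to C$, is a homomorphism from $A \cup C'$ onto $A \cup C$. Hence $A \cup C$ has a cone.

If $D \subseteq N[v]$ is finite, apply the statement repeatedly to $A = D \setminus \{v\}$, starting with $C = \{v\}$. This produces infinitely many cones over $D$.
\end{proof}

Thus in an infinite connected $\HH$ graph a finite set is dominated if and only if it has a cone. We use this freely from now on.

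\section{Pure subgraphs} \label{secpure}

\subsection{Templates}

Let $F$ be a finite graph. We regard $F^\infty$ as $F$ with infinitely many twins added for each maximal vertex, and let $\pi: F^\infty \to F$ be the projection. Then $x$ misses $y$ if and only if $\pi(x)$ misses $\pi(y)$. Any dominated subset of $F$ is dominated by a maximal vertex. So for finite $A \subseteq F^\infty$,
\begin{equation} \label{eqproj}
A \text{ has a cone} \iff A \text{ is dominated} \iff \pi(A) \text{ is dominated in } F.
\end{equation}
In particular $F \le F^\infty$.

\begin{lem} \label{lemtemplate}
A finite connected graph $F$ is a template if and only if $F^\infty$ is $\HH$.
\end{lem}

\begin{proof}
Suppose that (T) holds. Let $D \subseteq F^\infty$ be finite, and let $g: D \to F^\infty$ be an antimonomorphism whose image has a cone. Choose a right inverse $s: \pi(D) \to D$ of $\pi$. The fibres of $\pi$ over non-maximal vertices are singletons, so $\pi \circ g \circ s$ satisfies the hypotheses of (T). Therefore $\pi(D)$ is dominated, and $D$ has a cone by (\ref{eqproj}). By Lemma~\ref{lemcone}, $F^\infty$ is $\HH$.

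Conversely, a map $g$ as in (T) lifts to an antimonomorphism $D \to F^\infty$, by using distinct twins for repeated values. So if $F^\infty$ is $\HH$, then (T) follows from Lemma~\ref{lemcone} and (\ref{eqproj}).
\end{proof}

\begin{lem} \label{lemblowup}
Let $G$ be an infinite connected $\HH$ graph and let $F \le G$ be finite. Then $F$ is a template, and the inclusion of $F$ extends to an isomorphism from $F^\infty$ onto a pure subgraph of $G$.
\end{lem}

\begin{proof}
Every pair of vertices of $F$ is dominated in $G$, and hence in $F$. So $F$ is connected.

Let $v$ be maximal in $F$. By Lemma~\ref{lemdom} there is a cone $x \notin F$ over $N_F[v]$. The set $N(x) \cap F$ is dominated in $G$, and hence in $F$, so it equals $N_F[v]$ by maximality. Thus $x$ is a twin of $v$ in $F' = F \cup \{x\}$.

We claim that $F' \le G$. Let $A \subseteq F'$ be dominated in $G$, and let $A'$ be the result of replacing $x$ by $v$ in $A$. Then $A'$ is a subset of $A$ or is isomorphic to $A$, so it is dominated in $G$. Hence $A' \subseteq N[u]$ for some $u \in F$, and then $A \subseteq N[u]$. This proves the claim.

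The maximal vertices of $F$ are still maximal in $F'$. So we may repeat the step, treating each maximal vertex of $F$ infinitely often. The union is a pure copy of $F^\infty$.

Suppose that a finite subset of this copy has a cone. Any homomorphic image of it in the copy is dominated in $G$, hence is dominated in the copy, and so has a cone there by (\ref{eqproj}). Thus $F^\infty$ is $\HH$, and $F$ is a template by Lemma~\ref{lemtemplate}.
\end{proof}

\subsection{The hull of a finite set}

We now show that every finite set lies in a finite pure subgraph. The construction is in the spirit of Isbell's injective hull of a metric space \cite{isbell}, in that it adds one point for each extremal one-point extension. It can also be viewed as a version, relative to a finite set, of the passage to cores used in \cite{ppp}.

Fix an infinite connected $\HH$ graph $G$ and a finite non-empty set $M \subseteq G$. Let $\cM$ be the family of subsets of $M$ which are maximal subject to being dominated in $G$.

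For $S \in \cM$ the set $N(S)$ is non-empty. If $y \in N(S)$, then $N[y] \cap M$ is a dominated set containing $S$, so it equals $S$. Since $y \notin S$, it follows that $y \notin M$ and $N(y) \cap M = S$. In particular the sets $N(S)$, for $S \in \cM$, are pairwise disjoint.

Call distinct $S,T \in \cM$ \emph{linked} if there is an edge between $N(S)$ and $N(T)$. This says that $T \cup \{y\}$ has a cone for some $y \in N(S)$. The graphs $T \cup \{y\}$ with $y \in N(S)$ are all isomorphic. So for \emph{every} $y \in N(S)$,
\begin{equation} \label{eqlink}
S \text{ and } T \text{ are linked} \iff T \cup \{y\} \text{ has a cone}.
\end{equation}

\begin{prop} \label{prophull}
There are vertices $x_S \in N(S)$, for $S \in \cM$, such that $x_S \sim x_T$ if and only if $S$ and $T$ are linked. For any such choice, $F = M \cup \{x_S : S \in \cM\}$ is pure in $G$.
\end{prop}

We call $F$ a \emph{hull} of $M$. Its isomorphism type over $M$ does not depend on the choice.

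\begin{proof}
If $x_S \sim x_T$ then $S,T$ are linked by definition, so we only have to arrange the converse. We choose the vertices one at a time. Suppose that some have been chosen correctly and that $x_S$ is next. Let $T_1, \ldots, T_k$ be those sets linked to $S$ whose vertices have already been chosen.

Take any $y \in N(S)$. By (\ref{eqlink}), $y$ has a neighbour $y_i \in N(T_i)$ for each $i$. So $y$ is a cone over $S \cup \{y_1, \ldots, y_k\}$. Consider the map which fixes $S$ pointwise and sends each $y_i$ to $x_{T_i}$. The vertices $y_i$ and $x_{T_i}$ have the same neighbours in $S$. If $y_i \sim y_j$, then $T_i$ and $T_j$ are linked, and so $x_{T_i} \sim x_{T_j}$. The map is therefore a homomorphism. By Lemma~\ref{lemcone} the set $S \cup \{x_{T_1}, \ldots, x_{T_k}\}$ has a cone, and we take this as $x_S$.

To prove purity, let $D \subseteq F$ be dominated in $G$. By Lemma~\ref{lemdom} it has a cone $v \notin F$. Choose $S \in \cM$ containing $N(v) \cap M$. We show that $D \subseteq N[x_S]$.

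Certainly $D \cap M \subseteq S$. Suppose that $x_T \in D$ with $T \ne S$. Then $x_T$ is a cone over $T \cup \{v\}$. The map fixing $T$ pointwise and sending $v$ to $x_S$ is a homomorphism, because $N(v) \cap T \subseteq S$. So $T \cup \{x_S\}$ has a cone. By (\ref{eqlink}), $S$ and $T$ are linked, and hence $x_S \sim x_T$.
\end{proof}

\section{The class $\HH$} \label{secHH}

\begin{proof}[Proof of Theorem~\ref{thmchain}]
First let $G$ be the union of a chain as in the statement. Let $g: D \to G$ be an antimonomorphism with finite domain, and let $v$ be a cone over $g(D)$. Some $F_i$ contains $D \cup g(D) \cup \{v\}$. By (T), $D$ is dominated in $F_i$, so it has a cone in $F_{i+1}$. Hence $G$ is $\HH$ by Lemma~\ref{lemcone}.

Now let $G$ be infinite, connected and $\HH$. Let $M$ be a set of $n$ vertices, and let $F$ be a hull of $M$. The family $\cM$ is an antichain, so $|F| \le n + \binom{n}{\lfloor n/2 \rfloor}$ by Sperner's theorem. By Proposition~\ref{prophull} and Lemmas~\ref{lemtemplate} and \ref{lemblowup}, $F$ is a template, $F \le F^\infty \le G$, and $F^\infty$ is $\HH$.

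To obtain the chain, enumerate $G$ as $v_1, v_2, \ldots$ and let $F_1$ be a hull of $\{v_1\}$. Given $F_i$, let $F_{i+1}$ be a hull of a finite set containing $F_i$, $v_{i+1}$, and a cone over each dominated subset of $F_i$. Each $F_i$ is pure in $G$, and hence in $F_{i+1}$.
\end{proof}

The relation $\preceq$ is reflexive, since $F \le F^\infty$. By Lemmas~\ref{lemtemplate} and \ref{lemblowup}, $F \preceq F'$ holds if and only if $F^\infty$ is isomorphic to a pure subgraph of $(F')^\infty$, so $\preceq$ is transitive. It is decidable by (\ref{eqproj}), since a copy of $F$ uses at most $|F|$ twins of any vertex of $F'$.

\begin{proof}[Proof of Theorem~\ref{thmideal}]
Let $G$ be infinite, connected and $\HH$. Every finite subset of $G$ lies in a pure template. So $I(G)$ is non-empty, any two of its members have an upper bound in it, and the age of $G$ consists of the subgraphs of its members. If $F \preceq F' \le G$, then $(F')^\infty \le G$ by Lemma~\ref{lemblowup}, and so $F \in I(G)$. Thus $I(G)$ is an ideal, and it determines the age.

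The age also determines $I(G)$. Indeed, a finite set $D \subseteq G$ is dominated in $G$ if and only if the graph obtained by adding a cone to $D$ belongs to the age. So whether a copy of $F$ in $G$ is pure depends only on $F$ and the age.

It remains to realise an arbitrary ideal $I$. There are only countably many templates up to isomorphism, so $I$ has a cofinal sequence $F_1 \preceq F_2 \preceq \cdots$. By Lemma~\ref{lemblowup} we may arrange that $F_1^\infty \le F_2^\infty \le \cdots$. Let $G$ be the union. It is countably infinite and connected. It is $\HH$ because each instance of Lemma~\ref{lemcone}(b), together with its cone, lies in some $F_i^\infty$.

Each $F_i$ is pure in $G$, so $I \subseteq I(G)$. Conversely, a finite pure subgraph of $G$ lies in some $F_i^\infty$ and is pure there, so it belongs to $I$.
\end{proof}

\section{Graphs not spanned by the Rado graph} \label{secnonrado}

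In this section we compute the hulls of two kinds of finite set. The first gives Theorem~\ref{thmminimal}, whose two halves we prove in turn. The second gives Theorem~\ref{thmalpha}.

\subsection{The graphs in the list are $\HH$}

Let $Q$ be a finite graph, possibly empty, with all degrees at least $2$. A finite set $D \subseteq G(Q,j)$ has no cone if and only if
\begin{equation} \label{eqcorona}
D \text{ contains } Q \text{ and meets both sides of each of the } j \text{ copies of } K_{\omega,\omega}.
\end{equation}
Indeed, if (\ref{eqcorona}) holds then every vertex misses a member of $D$. If it fails, then a suitable pendant vertex, or a suitable vertex of some $K_{\omega,\omega}$, is a cone.

Now let $G(Q,j)$ be on the list. Let $D$ satisfy (\ref{eqcorona}), and let $g: D \to G(Q,j)$ be an antimonomorphism. We work in the complement, where $g$ is an injective homomorphism. It cannot send a vertex of $Q$ to a pendant vertex, and in case (ii) it cannot send a component of $Q$ into $K_{\omega,\omega}$. So $g(Q) = Q$. In case (ii), $D$ also contains an edge disjoint from $Q$. Its image is again disjoint from $Q$, and so lies in $K_{\omega,\omega}$. Thus $g(D)$ satisfies (\ref{eqcorona}), and $G(Q,j)$ is $\HH$ by Lemma~\ref{lemcone}.

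Since $|Q| \ge 3$, every pair has a cone and $G(Q,j)$ is connected. It is not spanned by $R$, by (\ref{eqcorona}) and Theorem~\ref{thmcn}. The complement of each minimal undominated set is the disjoint union of $Q$ and $j$ edges. A minimal undominated set of a pure subgraph is also one of the whole graph. So no graph on the list is a pure subgraph of another.

\subsection{The list is complete}

Let $G$ be infinite, connected and $\HH$, and not spanned by $R$. Choose a finite undominated set $M$ with as few vertices as possible and, subject to this, as few non-edges as possible. By Lemma~\ref{lemdom}, $|M| \ge 3$. Let $P$ be the complement of $M$, let $e$ be its number of edges, and write $d(a)$ for the degree of $a$ in $P$. As $M$ is undominated, $d(a) \ge 1$ for all $a \in M$.

The maximal dominated subsets of $M$ are the sets $M \setminus \{a\}$. So a hull of $M$ has the form $F = M \cup \{x_a : a \in M\}$, where $a$ is the only vertex of $M$ missed by $x_a$. By (\ref{eqlink}), for $a \ne b$,
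\[
x_a \text{ misses } x_b \iff M_{ab} := (M \setminus \{a\}) \cup \{x_b\} \text{ is undominated}.
\]
The set $M_{ab}$ has $|M|$ vertices and $e - d(a) + 1$ non-edges. So if $x_a$ misses $x_b$, then $d(a) = 1$ by the choice of $M$, and by symmetry $d(b) = 1$.

Suppose that $d(a) = 1$, and let $a'$ be the neighbour of $a$ in $P$. Then $M_{aa'} \cong M$, so $x_a$ misses $x_{a'}$, and hence $d(a') = 1$. Thus $\{a,a'\}$ is a component of $P$. For $b \notin \{a,a'\}$ the set $M_{ab}$ is dominated by $a'$, so $x_a \sim x_b$.

It follows that $P$ is the disjoint union of $j$ edges, for some $j \ge 0$, and a possibly empty graph $Q$ with all degrees at least $2$. The complement of $F$ consists of $Q$ with one pendant vertex at each vertex, together with $j$ disjoint $4$-cycles $a\,a'\,x_{a'}\,x_a$. The maximal vertices of $F$ are exactly those outside $Q$. Therefore $F^\infty \cong G(Q,j)$, and this is a pure $\HH$ subgraph of $G$ by Lemmas~\ref{lemtemplate} and \ref{lemblowup}.

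Suppose that $j \ge 1$ and that $P$ has a bipartite component other than the first of its $j$ isolated edges. Move that component to unused vertices of the first copy of $K_{\omega,\omega}$, respecting the bipartition, and fix the rest of $M$. This is an antimonomorphism whose image fails (\ref{eqcorona}), contrary to Lemma~\ref{lemcone}. Hence $j \le 1$, and if $j = 1$ then $Q$ has no bipartite component. Finally, $Q$ is non-empty because $|M| \ge 3$. This completes the proof of Theorem~\ref{thmminimal}. \qed

\subsection{The independence number}

\begin{proof}[Proof of Theorem~\ref{thmalpha}]
If $\sigma = 1$ then $G$ is complete and equality holds, so let $\sigma \ge 2$. Suppose that $M$ is an independent set of size $2\sigma$. Its maximal dominated subsets are exactly its $\sigma$-subsets. Let $F = M \cup \{x_S : S \in \cM\}$ be a hull.

The graph $T \cup \{x_S\}$ consists of an independent set of size $\sigma$ and a vertex adjacent to $|S \cap T|$ of its members. So by (\ref{eqlink}) and Lemma~\ref{lemcone} there is $j \le \sigma$ such that
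\[
x_S \text{ misses } x_T \iff |S \cap T| < j.
\]
If $S \cap T = \emptyset$ then $T \cup \{x_S\}$ is independent of size $\sigma + 1$ and has no cone. Hence $j \ge 1$.

Choose $U \subseteq M$ with $|U| = 2\sigma - j$, and put
\[
C = \{x_S : S \in \cM,\ S \subseteq U\}, \qquad C' = \{x_{M \setminus S} : S \in \cM,\ S \subseteq U\}.
\]
Any two $\sigma$-subsets of $U$ share at least $j$ points, and so do their complements in $M$. Thus $C$ and $C'$ are cliques.

We claim that every vertex of $F$ misses a member of $C \cup C'$. A vertex of $M$ misses one of $x_S, x_{M \setminus S}$ for any $S$. If $T \subseteq U$, then $x_T$ misses $x_{M \setminus T} \in C'$. If $T \not\subseteq U$, then $|U \setminus T| \ge \sigma - j + 1$. So some $\sigma$-subset $S$ of $U$ has $|S \cap T| < j$, and $x_T$ misses $x_S \in C$. This proves the claim. Since $F \le G$, the set $C \cup C'$ is undominated in $G$.

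On the other hand, each $x_S$ is maximal in $F$, being the only vertex of $F$ which dominates $S$. Fix $S$. Some vertex of $F$ dominates the non-adjacent pair $x_S, x_{M \setminus S}$, and it also dominates all their twins in $F^\infty \le G$. So $G$ has dominated sets consisting of two arbitrarily large cliques with no edges between them. One of these maps homomorphically onto $C \cup C'$, a contradiction.

For sharpness, take an independent set $M$ of size $2\sigma - 1$ and a disjoint clique $X$. Join each vertex of $X$ to exactly $\sigma$ vertices of $M$, using each $\sigma$-subset infinitely often. A finite set has a cone if and only if it has at most $\sigma$ vertices in $M$. An independent set meeting $X$ has size at most $1 + (\sigma - 1)$. So a finite set has no cone if and only if it contains an independent set of size $\sigma + 1$. This property is preserved by antimonomorphisms. The graph is therefore $\HH$, with star number $\sigma$ and independence number $2\sigma - 1$.
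\end{proof}

\section{Lachlan's problem} \label{seclachlan}

\subsection{The problem is decidable}

Let the graphs in $\cA$ and $\cB$ have at most $n$ vertices in total, where $n \ge 1$. Suppose that an $\HH$ graph $G$ embeds all of $\cA$ and none of $\cB$. If $G$ is finite or disconnected, then by Theorem~\ref{thmcn} it can be replaced by a subgraph consisting of at most $n$ disjoint cliques of a common size at most $n$. Otherwise, by Theorem~\ref{thmchain}, it can be replaced by $F^\infty$ for a template $F$ with at most $n + 2^n$ vertices.

So it is enough to run through these finitely many candidates. Condition (T) can be checked in space polynomial in $|F|$. A graph on at most $n$ vertices embeds in $F^\infty$ if and only if it embeds in the finite graph obtained by keeping $n$ twins of each maximal vertex. The whole procedure runs in exponential space.

\subsection{Prescribing the sets with a cone}

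For the lower bound we need a flexible supply of $\HH$ graphs. Let $B$ be a graph with $\alpha(B) \le a < \infty$, each of whose vertices has a \emph{label} in $\{1, \ldots, k\}$. Let $\cD$ be a non-empty family of finite subsets of $B$, closed under taking subsets, with the following property.
\begin{itemize}
\item[(D)] If $D \subseteq B$, $g: D \to B$ is a label-preserving antimonomorphism and $g(D) \in \cD$, then $D \in \cD$.
\end{itemize}
Let $\cD_0 \subseteq \cD$ be such that each member of $\cD$ lies in a member of $\cD_0$.

We define a graph $G$ on a disjoint union $L \cup B \cup X$. The set $L$ is the disjoint union of sets $L_1, \ldots, L_k$ with $|L_i| = a + 3 + i$, and two vertices of each $L_i$ are marked. The set $X$ is the disjoint union of countably infinite sets $X_\ell$ for $\ell \in L$ and $X_S$ for $S \in \cD_0$. All pairs of distinct vertices are adjacent, with these exceptions:
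\begin{itemize}
\item each $L_i$ is independent, and $B$ keeps its own non-edges;
\item a vertex of $B$ with label $i$ misses the two marked vertices of $L_i$;
\item a vertex of $X_\ell$ misses $\ell$, and a vertex of $X_S$ misses every vertex of $B \setminus S$.
\end{itemize}
The subgraph $L \cup B$ does not depend on $\cD$. The cones over $L$ are exactly the vertices of the sets $X_S$.

\begin{lem} \label{lemanchor}
If $D \subseteq B$ and $g: L \cup D \to G$ is an antimonomorphism, then $g(L) = L$, and $g$ maps $D$ into $B$ preserving labels. The graph $G$ is connected and $\HH$, and a finite set $A \subseteq G$ has no cone if and only if $L \subseteq A$ and $A \cap B \notin \cD$.
\end{lem}

\begin{proof}
An independent set not contained in $L$ has at most two vertices in $L$, at most $a$ in $B$, and at most one in $X$. So $g(L_i) \subseteq L$ for each $i$, and $g$ permutes $L$. A permutation of a finite graph which preserves non-edges is an automorphism. As the $L_i$ have different sizes, $g(L_i) = L_i$. If $b \in D$ has label $i$, then $g(b)$ lies outside $L$ and misses two vertices of $L_i$. So it is a vertex of $B$ with label $i$.

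If $\ell \in L \setminus A$, then any vertex of $X_\ell \setminus A$ is a cone over $A$. If $L \subseteq A$, then the cones over $A$ are the vertices of $X_S \setminus A$ with $A \cap B \subseteq S$. This gives the description of the sets without a cone, and shows that $G$ is connected. By the first paragraph and (D), antimonomorphisms take sets without a cone to sets without a cone. So $G$ is $\HH$.
\end{proof}

\begin{cor} \label{coruniversal}
A countable graph embeds in an infinite connected $\HH$ graph not spanned by $R$ if and only if its independence number is finite. These $\HH$ graphs have $2^{\aleph_0}$ different ages.
\end{cor}

\begin{proof}
Necessity follows from Theorem~\ref{thmalpha} and the observation after Lemma~\ref{lemcone}. For sufficiency, apply Lemma~\ref{lemanchor} with one label and $\cD = \{\emptyset\}$.

For the last statement do the same with $a = 2$, taking $B$ to be the complement of the disjoint union of the cycles $C_n$, $n \in J$, where $\emptyset \ne J \subseteq \{4,5,\ldots\}$. By the first part of the lemma, $L \cup \overline{C_n}$ embeds in the resulting graph if and only if $n \in J$.
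\end{proof}

\subsection{The lower bound}

We reduce from the following tiling problem, which is NEXPTIME-complete (see \cite{furer} and \cite[Section 6.1]{bgg}). The input is a finite set $T$ of tiles, a tile $t_0$, relations $R_1, R_2 \subseteq T \times T$, and an integer $n \ge 1$ in unary. A \emph{position} is an element of $\{0, \ldots, 2^n - 1\}^2$. Put $e_1 = (1,0)$ and $e_2 = (0,1)$. The question is whether there is a \emph{tiling}, that is, a map $\tau$ from positions to $T$ such that $\tau(0,0) = t_0$, and $(\tau(p), \tau(q)) \in R_d$ whenever $q = p + e_d$.

We identify a position $p$ with its $2n$ binary digits $p_1, \ldots, p_{2n}$, and write $\mathbf{0}$ and $\mathbf{1}$ for the positions whose digits are all $0$ and all $1$. The idea is to force a vertex $x_p$ to exist for each position $p$, and to let the tile which it misses be $\tau(p)$.

\medskip
\noindent\textbf{The instance.}
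Let $B$ have the vertices
\[
z_i^0,\ z_i^1,\ r_i \quad (1 \le i \le 2n), \qquad m_0,\ m_1,\ m_0',\ m_1',\ f,
\]
together with the tiles. For each $i$ the vertices $z_i^0, z_i^1$ share a label, and for each $\varepsilon \in \{0,1\}$ the vertices $m_\varepsilon, m_\varepsilon'$ share a label. Otherwise labels are distinct. The non-edges of $B$ are
\[
r_i z_i^1, \qquad m_\varepsilon z_i^\varepsilon, \qquad m_\varepsilon f, \qquad m_\varepsilon' z_i^0, \qquad m_\varepsilon' z_i^1,
\]
for all $i$ and $\varepsilon$. Form $L \cup B$ as above, with $a = |B|$. Put $Z_p = \{z_i^{p_i} : 1 \le i \le 2n\}$ and $W = \{r_1, \ldots, r_{2n}\}$. For $D \subseteq B$, let $C(D)$ be the graph $L \cup D$ with a cone added.

Let $\cA$ consist of $L \cup B$ and $C(Z_{\mathbf{1}} \cup W \cup \{m_0', m_1'\})$. Let $\cB$ consist of the following graphs.
\begin{enumerate}
\item[(F1)] The graphs $C(\{z_i^0, z_i^1\})$ for each $i$, $C(\{f, m_0, m_1\})$, and $C(Z_{\mathbf{0}} \cup T)$.
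\item[(F2)] For each tile $t \ne t_0$, the graph $L \cup Z_{\mathbf{0}} \cup W \cup \{f,t\}$ with a new vertex which misses exactly $f$ and $t$.
\item[(F3)] For positions $p$ and $q = p + e_d$, and tiles $s,t$ with $(s,t) \notin R_d$, the graphs obtained by adding two new vertices $x,y$ to
\[
L \cup Z_p \cup Z_q \cup \{r_i : p_i \ne q_i\} \cup \{f,s,t\}
\]
as follows. The vertex $x$ misses $f$, $s$ and all of $Z_q \setminus Z_p$. The vertex $y$ misses $f$, $t$ and all of $Z_p \setminus Z_q$. The pair $xy$ is arbitrary, as are $xt$ and $ys$ when $s \ne t$. All other pairs containing $x$ or $y$ are edges.
\end{enumerate}
In (F3), the positions $p,q$ differ in the last $h$ digits of coordinate $d$, for some $h$, and these digits are $01\ldots1$ in $p$ and $10\ldots0$ in $q$. Changing one of their common digits does not affect the isomorphism type of the graph. So (F3) contributes at most $16n|T|^2$ graphs up to isomorphism, and $\cA, \cB$ can be written down in polynomial time.

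\begin{lem} \label{lemsound}
If an $\HH$ graph $G$ embeds all of $\cA$ and none of $\cB$, then there is a tiling.
\end{lem}

\begin{proof}
We may assume that $L \cup B \subseteq G$. By the second member of $\cA$ and Lemma~\ref{lemcone}, the set $L \cup Z_{\mathbf{1}} \cup W \cup \{m_0', m_1'\}$ has a cone. For any position $p$, the map fixing $L \cup W$ and sending $z_i^1 \mapsto z_i^{p_i}$ and $m_\varepsilon' \mapsto m_\varepsilon$ is a homomorphism. So $L \cup Z_p \cup W \cup \{m_0, m_1\}$ has a cone $x_p$. Being a cone over $L$, it lies outside $L \cup B$.

Since the graphs (F1) are omitted, $x_p$ misses $f$ and every $z_i^{1-p_i}$. In particular the $x_p$ are distinct. Also $C(Z_p \cup T) \cong C(Z_{\mathbf{0}} \cup T)$, so $x_p$ misses some tile. Choose one and call it $\tau(p)$. If $\tau(\mathbf{0}) \ne t_0$, then $x_{\mathbf{0}}$ gives a copy of a graph (F2). If $q = p + e_d$ and $(\tau(p), \tau(q)) \notin R_d$, then $x_p, x_q$ give a copy of a graph (F3). So $\tau$ is a tiling.
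\end{proof}

\begin{lem} \label{lemcomplete}
If there is a tiling $\tau$, then some infinite connected $\HH$ graph embeds all of $\cA$ and none of $\cB$.
\end{lem}

\begin{proof}
Consider the subsets of $B$ of the following four types, where $p$ is any position:
\begin{enumerate}
\item[(1)] two vertices with the same label;
\item[(2)] $\{f, m_0, m_1\}$;
\item[(3)] $Z_p \cup T$;
\item[(4)] $Z_p \cup \{m_0, m_1, \tau(p)\}$.
\end{enumerate}
An \emph{obstruction} is the image of one of these under a label-preserving antimonomorphism into $B$. Let $\cD$ consist of the subsets of $B$ containing no obstruction, and let $\cD_0$ consist of the maximal members of $\cD$. Then (D) holds. Let $G$ be the $\HH$ graph of Lemma~\ref{lemanchor}. The set $Z_{\mathbf{1}} \cup W \cup \{m_0', m_1'\}$ has distinct labels and contains neither $f$ nor a tile, so it belongs to $\cD$. Hence $G$ embeds both members of $\cA$.

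\medskip
\noindent\textbf{Claim.} \emph{If $S \in \cD_0$ contains $Z_p$, and contains neither $f$ nor the tile $t$, then $t = \tau(p)$.}

\medskip
By maximality, $S \cup \{f\}$ contains an obstruction which includes $f$. It must have type (2). Since $m_0', m_1'$ are adjacent to $f$, we get $m_0, m_1 \in S$. By (4), it follows that $\tau(p) \notin S$.

Suppose that $t \ne \tau(p)$. Then $S \cup \{t\}$ contains an obstruction which includes $t$ but not $\tau(p)$. So it is an image of a set $Z_q \cup \{m_0, m_1, t\}$ of type (4), with $\tau(q) = t$. As $S$ has at most one vertex with each label, the map fixes $m_0, m_1$ and sends each $z_i^{q_i}$ to $z_i^{p_i}$. Now $m_{q_i}$ misses $z_i^{q_i}$, so it misses $z_i^{p_i}$, and hence $p_i = q_i$. Thus $q = p$ and $t = \tau(p)$, a contradiction. This proves the claim.

\medskip
Suppose that a member of $\cB$ embeds in $G$. By Lemma~\ref{lemanchor}, the embedding maps $L$ onto $L$, and maps the vertices taken from $B$ into $B$, preserving labels. So it fixes $f$, the tiles and the $r_i$, whenever they are present. Each new vertex goes to a cone over $L$, and so into some $X_S$ with $S \in \cD_0$.

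For (F1), the set $S$ would contain an obstruction. For (F2), each $z_i^0$ is fixed, since it is adjacent to $r_i$ and $z_i^1$ is not. The claim then gives $t = \tau(\mathbf{0}) = t_0$, which is false.

For (F3), the sets $Z_p$ and $Z_q$ go to $Z_{p'}$ and $Z_{q'}$ for some positions $p', q'$. If $p_i = q_i$, then $p_i' = q_i'$. If $p_i \ne q_i$, then $r_i$ is present, so $p_i' = p_i$ and $q_i' = q_i$. Therefore $q' = p' + e_d$. Applying the claim to the images of $x$ and $y$ gives $(s,t) = (\tau(p'), \tau(q')) \in R_d$, which is again false.
\end{proof}

Lemmas~\ref{lemsound} and \ref{lemcomplete} show that Lachlan's problem is NEXPTIME-hard. By the time hierarchy theorem it has no polynomial-time algorithm. This completes the proof of Theorem~\ref{thmlachlan}.

\begin{rem} \label{remconp}
Rusinov and Schweitzer \cite{rs} showed that recognising finite $\HH$ graphs with loops allowed is coNP-complete. The same is true of templates. Membership of coNP is clear from (T). Given a finite graph $\Gamma$ and $k \ge 3$, add new vertices $p_1, \ldots, p_k, q_1, \ldots, q_k$. Make $\{q_1, \ldots, q_k\}$ independent, let $p_i$ miss $q_i$, let every vertex of $\Gamma$ miss $q_1$, and make all other new pairs edges. The undominated sets are those containing every $q_i$. So the result is a template if and only if it has no other independent set of size $k$, that is, if and only if $\alpha(\Gamma) < k - 1$.
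\end{rem}

\section{The classes $\mathrm{IH}$ and $\mathrm{IM}$} \label{secopen}

Of the nine classes of countably infinite graphs, $\mathrm{II}$ is described in \cite{lw}, and $\mathrm{MI}$, $\mathrm{HM}$ and $\mathrm{HI}$ contain only complete or null graphs \cite{aranda}. Together with \cite{cn,rs}, the results above cover $\HH$, $\mathrm{MH}$ and $\mathrm{MM}$. This leaves $\mathrm{IH}$ and $\mathrm{IM}$, and we do not know whether Lachlan's problem is decidable for them. Our method does not apply directly, because Proposition~\ref{prophull} depends on maps which turn non-edges into edges. Even Lemma~\ref{lemdom} fails for the universal homogeneous triangle-free graph, in which an edge is dominated but has no cone.

Some questions about $\HH$ also remain. Theorem~\ref{thmlachlan} does not determine the exact complexity of Lachlan's problem. We know of no infinite connected vertex-transitive $\HH$ graph which is not spanned by $R$. Finally, one may ask whether Lachlan's problem is decidable for $\HH$ digraphs in which arcs in both directions are allowed, a class containing both the graphs treated here and the oriented graphs of \cite{ppp}.

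\end{document}
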